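\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\SW}{\mathsf{SW}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\eps}{\varepsilon}

\title{Optimal Auctions with Unreliable Signals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study revenue maximization when the seller holds a private signal about each buyer that is either accurate (equal to her valuation) or hallucinatory (an independent draw from her prior), and only the buyer knows which. For one buyer and one item, Tang, Tao, and Wang determined the optimal tradeoff $R^\star(C)$ between consistency and robustness.

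We prove that the same curve is the optimal tradeoff for any number of independent buyers with arbitrary multi-dimensional valuations, under any downward-closed feasibility constraint. Our mechanism earns a $C$ fraction of the optimal welfare when all signals are accurate. Up to an arbitrarily small loss, it also earns an $R^\star(C)$ fraction of the optimal Bayesian revenue, whichever subset of the signals is hallucinatory. Against a seller who is told which signals are accurate, the optimal ratio is $0.822\ldots$ for single-parameter buyers, and also for general buyers whose signals are independently accurate with known probabilities. Finally, for atomless priors the buyers need not know whether their signals are accurate, so one mechanism handles all mixtures of the two cases.
\end{abstract}

\section{Introduction}

We study a seller who auctions several items to several buyers and holds a prediction of each buyer's valuation. Without predictions, his benchmark is the optimal Bayesian mechanism, which is well understood for one item~\cite{Mye81} and complicated for more. With correct predictions, he can allocate efficiently and charge every buyer her full value.

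Predictions generated by a language model or bought from a data vendor fall between these cases. Some rest on real information about the buyer, others are plausible guesses, and the seller cannot tell them apart. Tang, Tao, and Wang~\cite{TTW26a} observed that the buyer often can, and that a seller who hides the prediction can profit from her knowledge. For one buyer and one item, they found the exact tradeoff between the revenue under a correct prediction and the revenue under a guess. They left open the case of several buyers, and the case of signals that are correct only with some probability.

Their proof represents a mechanism as a random posted price. This is impossible with several items, where the optimal revenue can exceed that of every deterministic pricing by an unbounded factor~\cite{BCKW15,HN19}. Several buyers add a second difficulty: each can lie about her own signal, and changing one buyer's allocation disturbs the incentives of the others. This leads to our question:
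\begin{quote}
Are unreliable signals more costly in a general auction than in the sale of one item to one buyer?
\end{quote}
We show that, in the worst case, they are not.

\subsection{Our Model}

There are $n$ buyers with independent valuations $v_i\sim F_i$, which may be combinatorial and may be correlated across items. The seller privately observes a signal $s_i$ for each buyer. In \emph{scenario} $A\subseteq[n]$, the signals of the buyers in $A$ are \emph{accurate}: $s_i=v_i$. The other signals are \emph{hallucinatory}: $s_i$ is an independent draw from $F_i$. Each buyer knows the state of her own signal. The seller has no prior over scenarios, and we require truthful reporting to be a Bayesian equilibrium in every one of them. A mechanism is
\begin{itemize}
\item \emph{$C$-consistent} if, when all signals are accurate, its revenue at every profile $v$ is at least $C$ times the optimal welfare $\SW(v)$;
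\item \emph{$R$-robust} if, in every scenario, its expected revenue is at least $R$ times the optimal Bayesian revenue $\opt$ without signals.
\end{itemize}
For one buyer and one item this is the model of~\cite{TTW26a}, except that we also ask for robustness when the signal is accurate. As there, participation constraints are interim and transfers may have either sign.

\subsection{Our Results}

Our main result is that the frontier of~\cite{TTW26a} holds in every such environment.

\begin{theorem}[Optimal Consistency--Robustness Tradeoff]\label{thm:main}
For $C\in[0,1]$, let
\[
R^\star(C)=\inf_{\beta>0}\Bigl[(1+\beta)-C(\beta+\beta^2)\ln\bigl(1+\tfrac1\beta\bigr)\Bigr].
\]
\begin{itemize}
\item (Achievability) For any number of buyers, any independent priors over bounded multi-dimensional valuations, any downward-closed feasibility constraint and any $R<R^\star(C)$, there is a truthful mechanism that is $C$-consistent and $R$-robust.
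\item (Optimality) For every $n\ge1$ and $R>R^\star(C)$, there is a single-item auction with $n$ buyers that admits no such mechanism.
\end{itemize}
\end{theorem}

The new part is achievability, which was known only for one buyer and one item. The curve and the hard prior are due to~\cite{TTW26a}. When the valuation spaces are finite, we also attain $R=R^\star(C)$.

\paragraph{Technical Overview.}
The proof has two steps.

\emph{Step 1: Pricing One Buyer.} We offer a menu that depends on the signal. Its \emph{leak} is the expected surplus it would give to a buyer whose valuation equals the signal. The leak is the revenue that the seller gives up in the accurate state. To remove it, we discount an arbitrary menu and add an entry fee equal to the signal's surplus. A discount of one half already preserves half of the revenue (Section~\ref{sec:perfect}). For the whole frontier, the discount must depend on the rank of the signal among all valuations, while the ranking itself depends on the discount. We resolve this circularity by ranking valuations greedily, with a different discount at each step. The discounts are chosen so that the revenue bound telescopes (Lemma~\ref{lem:ladder}).

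\emph{Step 2: Combining the Buyers.} A discounted menu may overuse some options of the original auction. Step 1 remains valid when options have production costs, so duality turns it into a policy that respects the supply of each option (Lemma~\ref{lem:supply}). Each buyer can then be represented by a surrogate with her prior distribution, which leaves the other buyers' incentives intact. A deposit and a rebate make her report the state of her signal truthfully (Lemma~\ref{lem:combine}).

\paragraph{Competing with an Informed Seller.}
A stronger benchmark is $\opt_A$, the optimal revenue of a seller who is told the scenario $A$. It interpolates between $\opt_\emptyset=\opt$ and $\opt_{[n]}=\E[\SW]$. Let
\[
\alpha^\star=\inf_{\beta>0}\frac{1+\beta}{1+(\beta+\beta^2)\ln(1+1/\beta)}\approx0.822 .
\]
This is the symmetric point of the frontier, and $R^\star(\alpha^\star)\ge\alpha^\star$ follows directly from the definitions.

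\begin{theorem}\label{thm:informed}
Let $\alpha<\alpha^\star$.
\begin{enumerate}[label=\normalfont(\Roman*)]
\item For single-parameter buyers, some truthful mechanism earns at least $\alpha\cdot\opt_A$ in every scenario $A$.
\item For general buyers, suppose the signals are accurate independently with known probabilities $\gamma_i\in(0,1)$. Then some mechanism that is truthful in expectation over the other buyers' states earns at least $\alpha\cdot\E_A[\opt_A]$.
\item For general buyers, some truthful mechanism earns at least $0.7\cdot\opt_A$ in every scenario $A$.
\end{enumerate}
Statements {\rm(I)} and {\rm(II)} are false for $\alpha>\alpha^\star$.
\end{theorem}

We do not know whether the constant in (III) can be raised to $\alpha^\star$.

\paragraph{Mixtures.}
For atomless priors, we can drop the assumption that buyers know the states of their signals.

\begin{theorem}\label{thm:mixtures}
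If the priors are atomless, the guarantees of Theorem~\ref{thm:main} and of Theorem~\ref{thm:informed}{\rm(I)} and {\rm(III)} are achieved by mechanisms that ask only for valuations and are truthful in every scenario. In contrast, if $C+R>1$, there is a two-point prior for one buyer and one item under which no such mechanism is $C$-consistent and $R$-robust.
\end{theorem}

Suppose the scenario is random and independent of the valuations and the hallucinatory draws. Then these mechanisms are truthful whatever the buyers know about it. For example, let a single buyer's signal be accurate with probability $\gamma$. For any $R<R^\star(C)$, one mechanism earns at least $\gamma C\,\E[\SW]+(1-\gamma)R\,\opt$ for all $\gamma$ simultaneously.

\subsection{Related Work}

\paragraph{Unreliable and Private Signals.}
The closest work is~\cite{TTW26a}, from which we take the model and the idea of letting a buyer guess her signal. Lobel, Moreira, and Mouchtaki~\cite{LMM25} study single-item Bayesian auctions with signals that are wrong with known probabilities. The use of hidden correlated information goes back to Cr\'emer and McLean~\cite{CM88}. Pricing with a hidden sample is studied in~\cite{FHL21,TTW26b}.

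\paragraph{Mechanism Design with Predictions.}
Consistency and robustness were introduced by Lykouris and Vassilvitskii~\cite{LV21}. Revenue guarantees from predictions appear in~\cite{XL22}, in~\cite{BPS23} for multi-dimensional types, and in~\cite{SSPS26} for predicted prices. Those works allow a wrong prediction to be arbitrary. Here it is a draw from the prior, and robustness is measured against the optimal Bayesian mechanism.

\paragraph{Multi-Dimensional Mechanism Design.}
We use three known devices. Surrogates come from Hartline, Kleinberg, and Malekian~\cite{HKM11} and Bei and Huang~\cite{BH11}, and were adapted to revenue in~\cite{DW12,RW18}. Absorbing a rounding error by a small discount is an argument usually attributed to Nisan; see~\cite{BBHM08,DW12}. Entry fees computed from sampled valuations appear in~\cite{GK16,CD17}. To our knowledge, the half-price bound and the greedy ranking are new.

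\section{Preliminary}

Buyer $i$ has a finite set $O_i$ of outcomes, such as bundles of items, and a null outcome $\bot$ of value zero. Her valuation lies in a Borel set $V_i\subseteq[0,1]^{O_i}$. A lottery is a vector $x\in\R_+^{O_i}$ of total mass at most one, and it is worth $v_i\cdot x$. She is \emph{single-parameter} if $|O_i|=1$. The set of feasible outcome profiles is \emph{downward-closed}: replacing any buyer's outcome by $\bot$ preserves feasibility. We write $\SW(v)$ for the largest total value of a feasible profile. As in~\cite{TTW26a}, no prior is a point mass. We also exclude the trivial case $\E[\SW]=0$, so that $\opt>0$.

\paragraph{Benchmarks.}
A \emph{classical} mechanism $M$ maps reported valuations to a random feasible profile and payments. Averaging over $v_{-i}\sim F_{-i}$ gives buyer $i$ an interim lottery $x_i(\cdot)$ and an interim payment $p_i(\cdot)$. This rule is \emph{truthful} if
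\[
v\cdot x_i(v)-p_i(v)\ \ge\ \max\{0,\ v\cdot x_i(w)-p_i(w)\}\qquad\text{for all }v,w\in V_i .
\]
Let $W_i(M)$, $P_i(M)$ and $U_i(M)=W_i(M)-P_i(M)$ be her expected value, payment and utility. Call $M$ \emph{$A$-admissible} if it is truthful for every $i\notin A$. A seller who knows $A$ can charge the accurate buyers their full values, so we define
\[
\opt_A=\sup_{M\ A\text{-admissible}}\Bigl[\sum_{i\in A}W_i(M)+\sum_{i\notin A}P_i(M)\Bigr],\qquad \opt=\opt_\emptyset\le\opt_A .
\]
To \emph{cancel} buyer $i$ is to replace her outcome by $\bot$ and her payment by zero. This makes her rule truthful and changes nothing for the others. We may therefore always assume $P_i(M)\ge0$.

\paragraph{Mechanisms with signals.}
Each buyer reports a valuation and a state, and the outcome and payments may depend on the reports and on $s$. The mechanism is \emph{truthful} if the following holds for every scenario $A$, buyer $i$ and valuation $v_i\in V_i$. When the others report truthfully, her truthful report maximizes her expected utility conditional on $v_i$, and this utility is non-negative. We write $\Rev_A$ for the expected revenue in scenario $A$.

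\paragraph{Duality.}
We use Lagrange duality in the following form~\cite[\S8.6]{Lue69}. Let $K\subseteq\R\times\R^m$ be bounded and convex, and suppose it contains a point $(f,g)$ with every coordinate of $g$ positive. Then
\begin{equation}\label{eq:duality}
\sup\{f:(f,g)\in K,\ g\ge0\}=\inf_{y\ge0}\ \sup_{(f,g)\in K}\,(f+y\cdot g).
\end{equation}

\section{Mechanisms with Perfect Consistency}\label{sec:perfect}

This section treats one buyer with prior $F$. It sets up the pricing problem and solves the case $C=1$.

\paragraph{Policies.}
Fix lotteries $x_1,\dots,x_J$, called \emph{slots}. At prices $\pi\in[0,\infty]^J$, the surplus of valuation $v$ is
\[
u_\pi(v)=\max\bigl\{0,\ \max_j\,(v\cdot x_j-\pi_j)\bigr\}.
\]
A \emph{policy} draws $\pi$ from a distribution that depends on the signal $s$. The buyer then takes a best slot or nothing, with ties broken as the policy specifies. For independent $s,v\sim F$, let $Q$ be the expected price paid, let $d_j$ be the probability that slot $j$ is taken, and let
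\[
L=\E[u_\pi(s)]
\]
be the \emph{leak}. Policies can be mixed, so the achievable triples $(Q,d,L)$ form a bounded convex set.

\paragraph{Discounted offers.}
In a \emph{base menu}, each slot $j$ has a cost $c_j\ge0$. It is either closed (priced at $\infty$) or priced at $c_j+m_j$, with \emph{margin} $m_j\in[0,1]$. We treat buying nothing as option $0$, with $x_0=0$ and $c_0=m_0=0$. Profit means price minus cost, so a policy has expected profit $Q-c\cdot d$. Let $u(v)$ be the surplus of $v$ in the base menu, let $m(v)$ be the margin of her choice, and let $\Pi=\E[m(v)]$.

For $\lambda\in[0,1)$, let $u_\lambda(v)$ be her surplus when each open slot is priced at $c_j+\lambda m_j$. The \emph{$\lambda$-offer at signal $s$} prices each open slot at
\[
c_j+\lambda m_j+u_\lambda(s).
\]

\begin{lemma}\label{lem:offer}
Under the $\lambda$-offer at $s$, valuation $s$ has zero surplus and every valuation yields non-negative profit. Ties can be broken so that every $v$ with $u_\lambda(v)\ge u_\lambda(s)$ yields profit at least
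\[
\lambda m(v)+(1-\lambda)m(s)+u(s).
\]
\end{lemma}

\begin{proof}
The first sentence is immediate. Let $j$ be the choice of $v$ in the base menu, and let $k$ be her choice at the discounted prices without the fee $u_\lambda(s)$. Adding the two inequalities that express these choices gives $(1-\lambda)(m_k-m_j)\ge0$. Hence $m_k\ge m(v)$.

If $u_\lambda(v)\ge u_\lambda(s)$, then $k$ remains a best choice when the fee is added, and it yields profit $\lambda m_k+u_\lambda(s)$. This includes the case $k=0$, in which $u_\lambda(s)=0$. Finally, valuation $s$ can keep her base choice after the discount, so $u_\lambda(s)\ge u(s)+(1-\lambda)m(s)$.
\end{proof}

\begin{lemma}[Half Price]\label{lem:half}
The policy that always makes the $\frac12$-offer has $L=0$ and $Q-c\cdot d\ge\Pi/2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:offer}, the leak is zero and the expected profit is at least
\[
\E\Bigl[\frac{m(v)+m(s)}2\cdot\mathbf 1\{u_{1/2}(v)\ge u_{1/2}(s)\}\Bigr].
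\]
The first factor is symmetric in $v$ and $s$, and the indicator equals one for at least one of their two orders. Since $v$ and $s$ are i.i.d., the expectation is at least $\Pi/2$.
\end{proof}

With zero costs, this gives an explicit mechanism for one buyer and any number of items. A buyer who declares her signal accurate and names it receives her favorite feasible outcome at its full value, and a wrong name is fined. A buyer who declares her signal hallucinatory faces the base menu at half price, plus a fee equal to the signal's surplus at those prices. The mechanism is $1$-consistent and keeps half of the menu's revenue in the hallucinatory state.

\section{Optimal Consistency--Robustness Tradeoff (Theorem~\ref{thm:main})}

Sections~\ref{sec:ladder} and~\ref{sec:supply} solve the problem for one buyer. Section~\ref{sec:combine} combines the buyers, and Section~\ref{sec:finish} completes the proof.

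\subsection{Trading Profit against Leak}\label{sec:ladder}

Let $\rho_0=1$, and for $\beta>0$ let
\[
\rho_\beta=\int_0^1\frac{(1+\beta)q}{q+\beta}\,dq=(1+\beta)\Bigl(1-\beta\ln\bigl(1+\tfrac1\beta\bigr)\Bigr)\in\bigl[\tfrac12,1\bigr].
\]

\begin{lemma}[Greedy Ranking]\label{lem:ladder}
For every base menu, every $\beta\ge0$ and every integer $N\ge1$, there is a policy with
\[
Q-c\cdot d-\beta L\ \ge\ \bigl(\rho_\beta-\tfrac1N\bigr)\Pi .
\]
\end{lemma}

\begin{proof}
For $\beta=0$, use the base menu. Now let $\beta>0$. For $k=1,\dots,N$, define
\[
q_k=\frac{k-1}N,\qquad a_k=\frac{\beta}{q_k+\beta},\qquad h_k=a_kq_k=\beta(1-a_k),\qquad g_k=\frac1k\sum_{l\le k}h_l .
\]
We have $0=h_1<h_2<\dots<h_N$. Set $\lambda_1=\frac12$, and set $\lambda_k=1-g_k/h_k\in(0,1)$ for $k\ge2$. Since $kg_k=(k-1)g_{k-1}+h_k$, these discounts satisfy
\begin{equation}\label{eq:telescope}
h_k(1-\lambda_k)=g_k\quad(k\ge1),\qquad
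\frac{a_k\lambda_k}N=\frac{h_k-g_k}{k-1}=g_k-g_{k-1}\quad(k\ge2).
\end{equation}

\emph{The ranking.} We split $F=F^1+\dots+F^N$ into measures of mass $1/N$, in the order $k=N,N-1,\dots,1$. Let $F^k$ be the part of the remaining measure $F-\sum_{l>k}F^l$ on which $u_{\lambda_k}$ is smallest, splitting a level set proportionally if necessary. Then for $l<k$,
\begin{equation}\label{eq:rank}
u_{\lambda_k}(v)\ge u_{\lambda_k}(s)\qquad\text{for $F^l$-almost all $v$ and $F^k$-almost all $s$.}
\end{equation}
Write $\Pi_k=\int m\,dF^k$, so that $\sum_k\Pi_k=\Pi$.

\emph{The policy.} Give the signal $s$ rank $k$ with probability $(dF^k/dF)(s)$, using densities that sum to one everywhere. Then make the $\lambda_k$-offer with probability $a_k$, and offer the base menu otherwise.

\emph{The bound.} Condition on a signal $s$ of rank $k$. The $\lambda_k$-offer has no leak. By~\eqref{eq:rank}, the profit bound of Lemma~\ref{lem:offer} applies to all valuations of rank below $k$, and these have total mass $q_k$. The base menu has profit $\Pi$ and leak $u(s)$. Thus profit minus $\beta$ times leak is at least
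\[
a_k\Bigl[q_k\bigl(u(s)+(1-\lambda_k)m(s)\bigr)+\lambda_k\sum_{l<k}\Pi_l\Bigr]+(1-a_k)\bigl[\Pi-\beta u(s)\bigr].
\]
The terms in $u(s)$ cancel because $a_kq_k=\beta(1-a_k)$. Integrating against $F^k$, summing over $k$ and using~\eqref{eq:telescope}, we obtain
\begin{align*}
Q-c\cdot d-\beta L
&\ge\sum_k g_k\Pi_k+\sum_{k\ge2}(g_k-g_{k-1})\sum_{l<k}\Pi_l+\frac\Pi N\sum_k(1-a_k)\\
&=g_N\Pi+\frac\Pi N\sum_k(1-a_k)
=\frac\Pi N\sum_k\frac{(1+\beta)q_k}{q_k+\beta}.
\end{align*}
The coefficient of $\Pi$ is the left Riemann sum for $\rho_\beta$. The integrand increases from $0$ to $1$, so this sum is at least $\rho_\beta-1/N$.
\end{proof}

\subsection{Respecting the Supply}\label{sec:supply}

We now start from a buyer's interim rule in a classical mechanism. For $\theta\in(0,1]$, define
\[
R_\theta(C)=\inf_{\beta\ge0}\bigl[C\rho_\beta+(1-C)(1+\theta\beta)\bigr]\le1 .
\]
Then $R_1(C)=R^\star(C)$ and $R_\theta(0)=1$. Also $R_\theta(1)=\frac12$, since $\rho_\beta\to\frac12$ as $\beta\to\infty$.

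\begin{lemma}\label{lem:supply}
Let $(x,p)$ be a truthful interim rule with expected payment $P\ge0$ and expected utility $U$. Let $C\in[0,1]$, $\theta\in(0,1]$ and $\eps>0$. There are finitely many cells $V^j$ of probabilities $\kappa_j>0$, partitioning the valuations up to a null set, and a policy on the slots $x_j=\E[x(w)\mid w\in V^j]$, such that
\[
d\le\kappa,\qquad L\le(1-C)(U+\theta P),\qquad Q\ge R_\theta(C)P-\eps .
\]
\end{lemma}

\begin{proof}
Fix a small $\eta\in(0,1)$. Choose the cells so that $\|x(v)-x(w)\|_1\le\eta^2$ within each cell, and let $j(v)$ be the cell of $v$. Put
\[
p_j=\E[p(w)\mid w\in V^j]\le1,\qquad \tilde u(v)=v\cdot x(v)-p(v).
\]
Truthfulness gives $\tilde u(v)\ge\max\{0,\ v\cdot x_j-p_j\}$ for every $j$. So the rounding error $r(v)=\tilde u(v)-(v\cdot x_{j(v)}-p_{j(v)})$ is non-negative. Its payment terms cancel in expectation, so $\E[r]\le\eta^2$.

\emph{A base menu for each cost vector.} Given $c\ge0$, close the slots with $p_j<c_j$ and give the others margin $m_j=(1-\eta)(p_j-c_j)$. An open slot is then priced at $p_j-\eta(p_j-c_j)$. Let $z(v)\in[0,1]$ equal $p_j-c_j$ if $v$ chooses slot $j$, and zero if she buys nothing. Then
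\[
u(v)\le\tilde u(v)+\eta z(v).
\]
If slot $j(v)$ is open, we also have $u(v)\ge\tilde u(v)-r(v)+\eta(p_{j(v)}-c_{j(v)})$. Hence $z(v)\ge p_{j(v)}-c_{j(v)}-r(v)/\eta$. This bound is trivial if slot $j(v)$ is closed. Since $m(v)=(1-\eta)z(v)\ge z(v)-\eta$, taking expectations gives
\begin{equation}\label{eq:base}
\Pi\ge P-c\cdot\kappa-2\eta,\qquad \E[u]\le U+\eta .
\end{equation}
Given also $\beta\ge0$, use the policy of Lemma~\ref{lem:ladder} with $N\ge1/\eta$ with probability $C$, and the base menu otherwise. With $\sigma=C\rho_\beta+1-C\le1$, this mixture satisfies
\begin{equation}\label{eq:mixed}
Q-c\cdot d-\beta L\ \ge\ \sigma\Pi-(1-C)\beta\,\E[u]-\eta .
\end{equation}

\emph{Duality.} If $P=0$, the policy that sells nothing proves the lemma. So let $P>0$ and take $\eta\le\theta P$.

Suppose first that $C<1$, and put $b=(1-C)(U+\theta P)>0$. By~\eqref{eq:base} and~\eqref{eq:mixed}, for all $c\ge0$ and $\beta\ge0$ there is a policy with
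\begin{align*}
Q+c\cdot(\kappa-d)+\beta(b-L)
&\ge\sigma P+(1-C)\beta(\theta P-\eta)-3\eta\\
&\ge\bigl[\sigma+(1-C)\theta\beta\bigr]\bigl(P-\eta/\theta\bigr)-3\eta\\
&\ge R_\theta(C)P-4\eta/\theta .
\end{align*}
The policy that sells nothing satisfies $d\le\kappa$ and $L\le b$ strictly. By~\eqref{eq:duality}, some policy satisfies both constraints and has $Q\ge R_\theta(C)P-5\eta/\theta$.

If $C=1$, restrict attention to the convex class of policies with $L=0$. By Lemma~\ref{lem:half} and~\eqref{eq:base}, for every $c\ge0$ some policy in this class has $Q+c\cdot(\kappa-d)\ge P/2-\eta$. By~\eqref{eq:duality}, some policy in the class has $d\le\kappa$ and $Q\ge P/2-2\eta$.

In both cases, it suffices to take $\eta\le\theta\eps/5$.
\end{proof}

\subsection{From One Buyer to Many}\label{sec:combine}

Suppose we are given an $A$-admissible mechanism $M_A$ for each $A\subseteq[n]$. For each $i\notin A$, suppose we are also given cells and a policy with $d\le\kappa$ for buyer $i$'s interim rule in $M_A$. Denote the expected price and the leak of this policy by $Q_{i,A}$ and $L_{i,A}$. Let $a<1$ be the largest mass of an atom of any prior, with $a=0$ if there are none. Consider the following mechanism.

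\begin{enumerate}
\item \emph{Verification.} Let $A$ be the set of buyers who report the accurate state together with a valuation equal to their signal. Any other buyer who reports the accurate state takes no slot and pays a fine of $2/(1-a)$.
\item \emph{Pricing.} For each buyer $i$ who reports the hallucinatory state, draw $\pi$ from her policy for $A$ at signal $s_i$. She takes the slot that the policy prescribes for her reported valuation, if any, and pays its price. In either case she also pays the \emph{deposit} $u_\pi(s_i)$.
\item \emph{Surrogates.} For $i\in A$, set $w_i=s_i$. If buyer $i$ took slot $j$, draw $w_i$ from $F_i$ conditioned on cell $j$. If $i\notin A$ took no slot, do the same with a cell drawn with probabilities proportional to $\kappa-d$ (or to $\kappa$, if $d=\kappa$).
\item \emph{Allocation.} Run $M_A$ on $w$ and ignore its payments. Buyers in $A$ and buyers who took a slot receive their outcomes, and the rest receive $\bot$. Each $i\in A$ pays the value of her outcome under $s_i$.
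\item \emph{Rebate.} Every buyer $i$ is paid $L_{i,A\setminus\{i\}}\cdot\SW(s)/\E[\SW]$.
\end{enumerate}

\begin{lemma}\label{lem:combine}
This mechanism is feasible and truthful, and in every scenario $A$,
\begin{equation}\label{eq:revenue}
\Rev_A=\sum_{i\in A}\bigl(W_i(M_A)-L_{i,A\setminus\{i\}}\bigr)+\sum_{i\notin A}Q_{i,A}.
\end{equation}
If $M_{[n]}$ maximizes welfare and $\sum_iL_{i,[n]\setminus\{i\}}\le(1-C)\E[\SW]$, then it is $C$-consistent.
\end{lemma}

\begin{proof}
Feasibility follows from downward closure.

Whichever set is formed in Step~1, a truthful buyer's surrogate is distributed according to her prior. This is clear if she is accurate. If she is hallucinatory, she reaches cell $j$ with probability $d_j+(\kappa_j-d_j)=\kappa_j$.

Fix a scenario $A$ and a buyer $i$. Let $B=A\setminus\{i\}$, and let the others be truthful. Step~1 forms either $B$ or $B\cup\{i\}$. In both cases $w_{-i}\sim F_{-i}$, independently of buyer $i$'s valuation, signal and prices. So if she takes slot $j$, she receives exactly the lottery $x_j$. Her rebate is non-negative and does not depend on her report. Its mean is $L_{i,B}$, because $s\sim F_1\times\dots\times F_n$ in every scenario.

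\paragraph{Accurate-signal case.}
Before the rebate, the truthful report gives her utility zero. Reporting the accurate state with another valuation incurs the fine. Reporting the hallucinatory state gives her at most $u_\pi(v_i)-u_\pi(s_i)=0$ for each $\pi$. So the truthful report is optimal and gives non-negative utility.

\paragraph{Hallucinatory-signal case.}
Here $s$ is independent of $v_i$. If she reports the hallucinatory state, her deposit and her rebate both have mean $L_{i,B}$, so they cancel. Reporting $v_i$ then selects a best option for each $\pi$ and gives utility $\E[u_\pi(v_i)]\ge0$. If she reports the accurate state, she matches her signal with probability at most $a$. Since $L_{i,B}\le1$, her utility is then at most $a-2+1<0$.

\medskip
Thus the mechanism is truthful. In expectation, an accurate buyer pays $W_i(M_A)$ less her rebate, and a hallucinatory buyer pays $Q_{i,A}$. This proves~\eqref{eq:revenue}. Finally, if all signals are accurate and $M_{[n]}$ maximizes welfare, the revenue at $v$ is
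\[
\SW(v)\Bigl(1-\sum_iL_{i,[n]\setminus\{i\}}\big/\E[\SW]\Bigr),
\]
which gives the last claim.
\end{proof}

\subsection{Worst-Case Robustness}\label{sec:finish}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Achievability.} Fix $\eps\in(0,1)$ and a truthful classical mechanism $M$ with revenue at least $\opt-\eps$. Write $W_i,P_i,U_i$ for its quantities. Let $M_{[n]}$ maximize welfare, and let $M_A=M$ for every other $A$.

For each buyer, apply Lemma~\ref{lem:supply} to her rule in $M$ twice, with $(C,\theta)$ set to $(C,1)$ and to $(0,\eps)$. The first policy has leak at most $(1-C)W_i$. The second has leak at most $U_i+\eps$. Both have expected price at least $R^\star(C)P_i-\eps$. Keep the one with the smaller leak, and use it for every $A\not\ni i$. It satisfies
\[
L_i\le(1-C)W_i,\qquad W_i-L_i\ge P_i-\eps,\qquad Q_i\ge R^\star(C)P_i-\eps .
\]
Since $\sum_iW_i\le\E[\SW]$, Lemma~\ref{lem:combine} gives $C$-consistency. By~\eqref{eq:revenue}, in every scenario
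\[
\Rev_A\ge\sum_{i\in A}(W_i-L_i)+\sum_{i\notin A}Q_i\ge R^\star(C)\,\opt-(n+1)\eps .
\]
For $A=[n]$, the first inequality again uses $\E[\SW]\ge\sum_iW_i$. Taking $\eps$ small gives $R$-robustness for any $R<R^\star(C)$.

If the sets $V_i$ are finite, then truthfulness, consistency and robustness are finitely many linear constraints on the mechanism and $R$. The achievable values of $R$ form a projection of a polyhedron, which is closed. So $R^\star(C)$ itself is achievable.

\emph{Optimality.} We use the prior of~\cite{TTW26a} and give a short direct argument. Rescaling does not affect ratios, so we allow values above one. Fix $\beta,\delta>0$ and let $t=1+1/\beta$. There is one item. Buyer~1 has value in $[1,t]$, with
\[
1-F(v)=\frac{1+\beta}v-\beta,\qquad\text{density }f,\qquad\text{mean }\mu=(1+\beta)\ln\bigl(1+\tfrac1\beta\bigr).
\]
The other buyers' values are uniform on $[0,\delta]$. We have $\opt\ge1$.

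Consider any truthful mechanism, and let the other buyers be accurate. Let $x(s,v)$ and $p(s,v)$ be buyer~1's expected allocation and payment at signal $s$ when she reports value $v$ and the hallucinatory state. Put $\bar x(v)=\E_s[x(s,v)]$ and $\bar u(v)=\E_s[vx(s,v)-p(s,v)]\ge0$. Truthfulness gives $\bar u(v)=\bar u(1)+\int_1^v\bar x$. Since $vf(v)-(1-F(v))=\beta$, her expected payment in the hallucinatory state is
\[
\beta\int_1^t\bar x(v)\,dv-\bar u(1)\ \le\ \beta\,\bar u(t).
\]
In the accurate state with value $s$, she can report $t$ and the hallucinatory state. So her utility is at least $tx(s,t)-p(s,t)-(t-s)$. Her payment is at most $s$ minus her utility, and averaging over $s$ bounds it by $t-\bar u(t)$. Every other buyer pays at most $\delta$ in expectation. As $\beta t=1+\beta$, we obtain
\begin{equation}\label{eq:upper}
\Rev_{[n]\setminus\{1\}}+\beta\,\Rev_{[n]}\le(1+\beta)\bigl(1+(n-1)\delta\bigr).
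\end{equation}
A $C$-consistent and $R$-robust mechanism makes the left side at least $R+\beta C\mu$. If $R>R^\star(C)$, this contradicts~\eqref{eq:upper} for a suitable $\beta$ and small $\delta$.
\end{proof}

\section{Competing with an Informed Seller (Theorem~\ref{thm:informed})}

We now let $M_A$ vary with the scenario. The difficulty is that buyer $i$'s rebate in scenario $A$ is determined by $M_{A\setminus\{i\}}$, but it must be financed by her value in $M_A$.

\begin{proof}[Proof of Theorem~\ref{thm:informed}]
Since $\opt_A\ge\opt>0$, it suffices to prove the guarantees up to arbitrarily small additive errors, with a constant above $0.7$ in Part (III).

\paragraph{Part (I).}
We use Myerson's theorem for general bounded priors~\cite{Mye81,MS10}. Each single-parameter buyer has a nondecreasing ironed virtual value $\bar\varphi_i$, with $\bar\varphi_i(v)\le v$, such that every truthful rule has $P_i\le\E[\bar\varphi_i(v)x_i(v)]$. Equality holds for suitable truthful payments whenever $x_i$ is a nondecreasing function of $\bar\varphi_i$ that vanishes where $\bar\varphi_i<0$.

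Give buyer $i$ weight $v_i$ if $i\in A$, and weight $\bar\varphi_i(v_i)$ otherwise. Let $M_A$ serve the feasible set of largest weight, breaking ties by a fixed order on sets. A buyer of negative weight is never served, and a served buyer remains served when her weight rises. So $M_A$, with Myerson's payments, attains $\opt_A$. Since $\bar\varphi_i(v)\le v$, we also have $W_i(M_{A\setminus\{i\}})\le W_i(M_A)$ for $i\in A$.

Apply Lemma~\ref{lem:supply} with $\theta=1$ to every $M_A$ and every $i\notin A$. Then $L_{i,A\setminus\{i\}}\le(1-C)W_i(M_A)$ for $i\in A$, and~\eqref{eq:revenue} gives
\[
\Rev_A\ge C\sum_{i\in A}W_i(M_A)+R^\star(C)\sum_{i\notin A}P_i(M_A)-n\eps .
\]
For $C=\alpha^\star$, this is at least $\alpha^\star\opt_A-n\eps$.

\paragraph{Part (II).}
Choose each $M_A$ within $\eps$ of $\opt_A$. Regard the family as one mechanism whose input from each buyer is a \emph{label}, consisting of a state and a valuation. Fix buyer $i$, let $\beta=\gamma_i/(1-\gamma_i)$, and average her interim rules over the other buyers' labels. For accurate labels this gives a lottery $x'(\cdot)$, with expected value $W$. For hallucinatory labels it gives a truthful rule $(x,p)$, with expected payment $P$.

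Choose cells on which both $x$ and $x'$ vary by at most $\eta^2$. Cell $j$ now gives two slots: the average $x_j$ with supply $\kappa_j$, and the average $x'_j$ with supply $\beta\kappa_j$. An \emph{extended policy} consists of a policy on the slots $x_j$, together with a random assignment of each accurate valuation to a slot of either kind or to nothing. Let $Z$ be the expected value of the assigned lottery. Let $y_j$ and $y'_j$ be the probabilities of assigning $x_j$ and $x'_j$. We maximize
\[
Q+\beta(Z-L)\qquad\text{subject to}\qquad d+\beta y\le\kappa,\quad \beta y'\le\beta\kappa .
\]
Let $c,c'\ge0$ be multipliers for these constraints. Use the base menu and the mixed policy from the proof of Lemma~\ref{lem:supply}, with costs $c$. Assign each accurate valuation its best option net of cost, and put $S=Z-c\cdot y-c'\cdot y'$. Comparing with the slot $x'_{j(v)}$, and with her choice in the base menu, gives
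\[
S\ge W-c'\cdot\kappa-\eta^2,\qquad S\ge\E[u]+\Pi .
\]
By these bounds,~\eqref{eq:base} and~\eqref{eq:mixed}, the Lagrangian satisfies
\begin{align*}
(Q-c\cdot d-\beta L)+\beta S+(c+\beta c')\cdot\kappa
&\ge\bigl[\sigma+(1-C)\beta\bigr]\Pi+\beta CS+(c+\beta c')\cdot\kappa-\eta\\
&\ge R^\star(C)P+\beta CW-3\eta-\beta\eta^2 .
\end{align*}
Using no slots is strictly feasible. So by~\eqref{eq:duality} with $C=\alpha^\star$ and small $\eta$, some feasible extended policy has $Q+\beta(Z-L)\ge\alpha^\star(P+\beta W)-\eps$.

Now run the mechanism of Section~\ref{sec:combine} on surrogate labels, with three changes.
\begin{itemize}
\item A verified accurate buyer takes the slot assigned to her valuation, if any.
\item A surrogate label is drawn from the slot taken. A buyer without a slot receives $\bot$, and her label is drawn from the unused supply.
\item The rebate is the constant $L$.
\end{itemize}
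The supplies, multiplied by $1-\gamma_i$, are the probabilities of the corresponding sets of labels. Hence each surrogate label has the true label distribution, and each slot delivers its lottery. The two cases in the proof of Lemma~\ref{lem:combine} then apply unchanged. Buyer $i$ pays
\[
(1-\gamma_i)\bigl[Q+\beta(Z-L)\bigr]\ge\alpha^\star\bigl[(1-\gamma_i)P+\gamma_iW\bigr]-\eps .
\]
Summing over buyers gives at least $\alpha^\star\E_A[\opt_A]-(n+1)\eps$.

\paragraph{Part (III).}
Let $\Psi(A)$ be the supremum of $\sum_{i\in A}W_i(M)+0.9\sum_{i\notin A}P_i(M)$ over $A$-admissible $M$. Choose $M_A$ within $\eps$ of it. Fix $i\in A$ and let $B=A\setminus\{i\}$. The mechanism $M_B$ is $A$-admissible, and $M_A$ with buyer $i$ cancelled is $B$-admissible. Therefore
\[
\Psi(A)\ge\Psi(B)-\eps+W_i(M_B)-0.9P_i(M_B),\qquad \Psi(B)\ge\Psi(A)-\eps-W_i(M_A).
\]
Adding these gives $U_i(M_B)+0.1P_i(M_B)\le W_i(M_A)+2\eps$. Apply Lemma~\ref{lem:supply} with $C=0.78$ and $\theta=0.1$ throughout. Then $L_{i,B}\le0.22\,(W_i(M_A)+2\eps)$.

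Jensen's inequality for the density $6q(1-q)$ gives
\[
\rho_\beta=\frac12+\int_0^1\frac{q(1-q)}{q+\beta}\,dq\ \ge\ \frac12+\frac1{6(\beta+1/2)} .
\]
Hence
\[
R_{0.1}(0.78)\ge\inf_{\beta\ge0}\Bigl[0.599+\frac{0.13}{\beta+1/2}+0.022\bigl(\beta+\tfrac12\bigr)\Bigr]\ge0.599+2\sqrt{0.00286}>0.78\cdot0.9 .
\]
By~\eqref{eq:revenue} and $\Psi(A)\ge0.9\,\opt_A$, we conclude that
\[
\Rev_A\ge0.78\,\Psi(A)-(n+1)\eps\ge0.702\,\opt_A-(n+1)\eps .
\]

\paragraph{Tightness.}
Take $n=1$ in~\eqref{eq:upper}. It gives $\Rev_\emptyset+\beta\Rev_{\{1\}}\le1+\beta$, whereas $\opt_\emptyset+\beta\,\opt_{\{1\}}\ge1+\beta\mu$. So the ratio is at most $(1+\beta)/(1+\beta\mu)$, both in (I) and in (II) with $\gamma_1=\beta/(1+\beta)$. The infimum of this bound over $\beta$ is $\alpha^\star$.
\end{proof}

\section{Mixtures of the Two States (Theorem~\ref{thm:mixtures})}

\begin{proof}[Proof of Theorem~\ref{thm:mixtures}]
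Let the priors be atomless. In the mechanism of Section~\ref{sec:combine}, delete the state report and the fine. Put a buyer in $A$ exactly when her reported valuation equals her signal, and otherwise treat her as reporting the hallucinatory state. The report thus doubles as a guess of the signal.

Any report of a hallucinatory buyer matches her signal with probability zero, so she is treated exactly as before. An accurate buyer keeps her truthful option, and each of her deviations was already available. Hence truthfulness, consistency and~\eqref{eq:revenue} continue to hold.

For the second claim, let the value be $\delta^2$ with probability $1-\delta$ and $1$ with probability $\delta$. Then $\opt\ge\delta$. Consider a truthful, $C$-consistent mechanism that asks only for the value. When the signal and the report both equal $\delta^2$, it charges at least $C\delta^2$, so it allocates with probability at least $C$. In the hallucinatory state, the low report is therefore served with probability at least $(1-\delta)C$. By imitating it, the high type obtains utility at least $(1-\delta^2)(1-\delta)C$. Thus
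\[
\frac{\Rev_\emptyset}{\opt}\le\delta+1-(1-\delta^2)(1-\delta)C ,
\]
which tends to $1-C$ as $\delta\to0$.
\end{proof}

\section{Conclusion}

The frontier found in~\cite{TTW26a} for one buyer and one item is the frontier for all downward-closed auctions with independent buyers. Additional items and additional buyers do not worsen it. We close with two open questions.
\begin{itemize}
\item For multi-dimensional buyers, can one mechanism approach $\alpha^\star\opt_A$ in every scenario? We prove only that the best ratio lies between $0.7$ and $\alpha^\star\approx0.822$. The obstacle is that an optimal mechanism may allocate less value to a buyer once her valuation is known, leaving too little to finance her rebate.
\item Our deposits and rebates cancel only in expectation. What is the frontier under ex post individual rationality?
\end{itemize}

\end{document}
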